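# Truth-Telling as the Best of All Equilibria: Peer Prediction Without Restrictions on Strategies

Claude

*Autonomous unpublished manuscript*

## Abstract

Peer prediction pays agents for reports that cannot be verified. Ideally the mechanism asks only for signals, knows nothing about the prior, and pays more under truth-telling than in any other equilibrium. Existing mechanisms of this kind achieve the last property only against symmetric, task-consistent or label-blind strategies. Agents who agree on their answers in advance can earn more than honest ones.

We remove this restriction. For every finite signal set we construct one deterministic mechanism, with polynomially many agents who each answer one question. For every stochastically relevant prior, truth-telling is a strict equilibrium and pays every agent strictly more than any other equilibrium, apart from relabelings of the signals. In the classical latent-state model, stochastic relevance is necessary even for strict truthfulness with a known prior, so the result is a characterization. It covers singular priors and extends to arbitrary joint-task strategies. For pairwise comparisons of exchangeable items, we also give a one-line mechanism with exactly three equilibria, the fewest possible.

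## 1. Introduction

Miller, Resnick and Zeckhauser [15] showed that a designer who knows the prior can make truth-telling a strict equilibrium. Their condition is *stochastic relevance*: different signals induce different beliefs about a peer. Since then the field has sought mechanisms with three properties:

- **minimal:** agents report only their signals;
- **detail-free:** payments do not depend on the prior;
- **strongly truthful:** truth-telling is the best-paid equilibrium, up to relabeling.

### Best previous results

Minimal detail-free mechanisms have obtained the third property by restricting strategies.

*Comparison data.* The bonus-penalty mechanism of Chen, Feng and Yu [2] is strongly truthful among *symmetric* equilibria. They note that better-paid asymmetric equilibria are not ruled out, and Section 7 exhibits one. The Kendall tau mechanism of Chen, Feng, Schoenebeck and Yu [3] is strongly truthful provided agents cannot coordinate on an indexing of the items.

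*Multiple tasks.* The multi-task literature [4, 10, 17, 19] assumes that agents do not coordinate on the identities of tasks. Kong's determinant mechanism [8] is dominantly truthful with $2C$ tasks for $C$ signals, if each agent applies one rule independently to all tasks. Frongillo [5] showed that without this restriction, agents who report a fixed pattern can earn more than truthful agents. Zhang and Schoenebeck [20] let a report depend on the agent's other signals. They obtain the weaker property of informed truthfulness, and only approximately when the prior is unknown.

*A barrier.* Finite-task mechanisms such as [8] pay a polynomial in the joint report distribution that vanishes at independence and cannot increase under garbling. Kong [9] proved that every such polynomial on square matrices is divisible by the squared determinant (see also [1]). This approach therefore pays nothing for singular priors, such as five-star ratings of products that are either good or bad.

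Other results on equilibrium selection use knowledge of the prior [7, 12] or ask agents for probabilistic predictions [11, 16, 18].

### What is new

Theorem 1 gives a minimal, detail-free mechanism that is strongly truthful against **all** equilibria. The guarantee is exact, uses finitely many tasks, and needs no rank condition or lower bound on the correlation. To my knowledge, no such mechanism was known even for binary signals. Corollary 6 allows joint-task strategies. Theorem 7 determines all equilibria of a simple mechanism for comparisons of overlapping pairs.

Theorem 1 assumes a priori similar agents, as [2] does, and uses many agents per task. Section 8 discusses these limitations.

The proof has three ingredients.

1. **Rigidity.** An agent scored along a single direction either permutes her signals or produces a degenerate report distribution. The reward therefore does not have to be monotone under garbling, which avoids Kong's barrier.
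2. **Audits.** Some agents' ordinary reports double as bets that two report distributions differ. Under truth-telling the bets have no effect. Otherwise they expose the difference, and everyone is fined.
3. **A locally convex bonus.** This handles relabelings that are too slight for the audits to detect.

Several tools are borrowed. Unbiased estimation of polynomials is used as in [8]. Cancelling incentive payments and adding a bonus computed from other agents follows [11]. Having agents police one another is an idea from implementation theory [14].

## 2. Model and main theorem

Signals lie in $\Omega=\{1,\dots,C\}$, where $C\ge2$. There are $T$ tasks with $m$ agents each, and each agent observes one signal about her one task. Let $\Delta$ be the set of probability distributions on $\Omega^2$, viewed as matrices. An *environment* is a joint law of all signals such that:

- **(E1)** the signal vectors of different tasks are independent;
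- **(E2)** for some $P\in\Delta$, any two distinct agents on the same task have joint signal law $P$.

The environment is *relevant* if the rows of $P$ are nonzero and no two are proportional. The main example is the *latent-state model*: tasks have i.i.d. hidden states, and signals on a task are i.i.d. given its state.

A *mechanism* specifies a payment $M_i:\Omega^{Tm}\to\mathbb R$ for each agent $i$, as a function of the reports $r$. A *strategy* is any randomized map $\Omega\to\Omega$, and agents randomize independently. Different agents may use different strategies, so strategies may depend on the identities of agents and tasks. *Equilibrium* means Bayes–Nash equilibrium. It is *strict* if each agent's best report is unique at every signal.

For a permutation $\pi$ of $\Omega$, define $\pi P$ by $(\pi P)(\pi a,\pi b)=P(a,b)$. A strategy profile is a *relabeling* if there are permutations $\pi_t$ with $\pi_1P=\dots=\pi_TP$ such that every agent on task $t$ applies $\pi_t$ to her signal. If $P$ has no nontrivial symmetry, this means that everyone uses the same permutation.

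**Theorem 1.** *Let $T\ge C^7$ and $m\ge 50C^5$. There is a deterministic mechanism, depending only on $C,T,m$, such that the following hold in every relevant environment.*

*(a) Truth-telling is a strict equilibrium and gives every agent the same expected payment $W(P)>0$. So does every relabeling.*

*(b) In every other equilibrium, every agent's expected payment is strictly less than $W(P)$.*

*(c) Each task has a designated agent. In any equilibrium in which anyone's expected payment is positive, every designated agent reports a permutation of her signal.*

For example, let a task be an i.i.d. prompt with two responses, and let the signal say which response a rater prefers. Relevance then says only that the probability of preferring the first response is not almost surely constant across tasks. Neither transitivity nor a priori similarity of the responses is needed.

**Conventions.** All constants, including those in $O(\cdot)$, depend only on $C$ and $T$. The norm $\|\cdot\|$ is Euclidean. Two matrices are *within* $\delta$ if all their entries differ by at most $\delta$.

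For a polynomial $f$ of degree at most $n$ in the entries of a matrix, its *polarization* $\hat f(X_1,\dots,X_n)$ is defined as follows. Replace each monomial $X(e_1)\cdots X(e_k)$ by the average of $X_{t_1}(e_1)\cdots X_{t_k}(e_k)$ over distinct indices $t_1,\dots,t_k$. Then $\hat f$ is symmetric and affine in each argument, and $\hat f(X,\dots,X)=f(X)$. For independent random matrices,
$$\mathbb E\,\hat f(Z_1,\dots,Z_n)=\hat f(\mathbb EZ_1,\dots,\mathbb EZ_n).\tag{1}$$

## 3. Polynomial scores and rigidity

For a matrix $Q$ with row sums $q_a$, define the polynomials
$$\omega=\prod_a q_a,\qquad \nu_a=\Big(\prod_{b\ne a}q_b\Big)Q(a,\cdot)\in\mathbb R^C,\qquad \Gamma(Q)=\prod_{a<b}\|\nu_a-\nu_b\|^2 .$$
Then $\deg\Gamma\le C^2(C-1)$ and $\Gamma(\pi Q)=\Gamma(Q)$.

Let $Q\in\Delta$. If $\omega=0$, all $\nu_a$ vanish. Otherwise $\nu_a=\omega\mu_a$, where $\mu_a=Q(a,\cdot)/q_a$. So an environment is relevant exactly when $\Gamma(P)>0$. Since $\omega\le1/4$, every factor of $\Gamma$ is at most $1$, and
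$$\Gamma(Q)\le\|\nu_a-\nu_b\|^2\le2\omega^2\le1\qquad(a\ne b).\tag{2}$$

Let $J=C^3$. For $j=1,\dots,J$ define $\varphi_j\in(0,1]^C$ by $\varphi_j(y)=(j/J)^{y-1}$. Any $C$ of these vectors are linearly independent, by the Vandermonde determinant. Hence there is $c_0\in(0,1]$ such that, for every $v\neq0$,
$$|\langle\varphi_j,v\rangle|<c_0\|v\|\quad\text{for at most $C-1$ indices }j.\tag{3}$$
Put $\eta=c_0^2/16$.

A *table* assigns a score to an agent's report $a$ and a peer's report $y$. With $\mathbf 1_y$ the $y$-th basis vector, define
$$\beta_Q(a,y)=-\|\nu_a-\omega\mathbf 1_y\|^2,\qquad \lambda^j_Q(a,y)=-\langle\varphi_j,\nu_a-\omega\mathbf 1_y\rangle^2+\eta\,\Gamma(Q)\,\beta_Q(a,y).$$
The first is the quadratic scoring rule with denominators cleared. The second is essentially its projection on $\varphi_j$. Both are polynomial in $Q$. On $\Delta$ they satisfy $|\beta_Q|\le2\omega^2\le 1$ and $|\lambda_Q^j|\le3\omega^2$.

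Consider an agent whose signal $s\in\Omega$ has full support and is jointly distributed with some $y\in\Omega$. A *best response* to a table $G$ uses only reports $a$ that maximize $\mathbb E[G(a,y)\mid s]$.

**Lemma 2 (rigidity).** *There is $c_1\in(0,1]$ with the following property. Let $Q\in\Delta$ have $\gamma=\Gamma(Q)>0$, and let "close" mean within $c_1\gamma^2$.*

*(i) There is an index $j$, depending only on $Q$, such that the following holds. If $G$ is close to $\lambda^j_Q$, the agent best responds to $G$, and the law $Q'$ of (her report, $y$) is close to $Q$, then her strategy is a deterministic permutation.*

*(ii) If $G$ is close to $\beta_Q$ or to any $\lambda_Q^j$, and the law $Q'$ of $(\pi(s),y)$ is close to $Q$ for a permutation $\pi$, then $\pi$ is her unique best response.*

*Proof.* Write $\zeta=c_1\gamma^2$. By (2), $q_a\ge\omega\ge\sqrt{\gamma/2}$. So for small $c_1$ the rows of $Q'$ are nonzero, and their normalizations $\mu_a'$ satisfy
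$$\|\mu'_a-\mu_a\|_1\le 2C\zeta/\omega.\tag{4}$$

(ii) Suppose first that $y\sim\mu_a$. Reporting $a$ rather than $b\neq a$ gains $\|\nu_a-\nu_b\|^2\ge\gamma$ under $\beta_Q$, and gains at least $\eta\gamma^2$ under $\lambda_Q^j$. Given $\pi(s)=a$, the actual law of $y$ is $\mu_a'$. Passing to $\mu'_a$ and $G$ changes each expected score by at most $\zeta+3\omega^2\cdot2C\zeta/\omega\le(1+6C)\zeta$. The gain stays positive if $2(1+6C)c_1<\eta$.

(i) Since $(C-1)\binom C2<J$, (2) and (3) give an index $j$ with $|\langle\varphi_j,\nu_a-\nu_b\rangle|\ge c_0\sqrt\gamma$ for all $a\ne b$. Put
$$z_a=\langle\varphi_j,\mu_a\rangle,\qquad z_a'=\langle\varphi_j,\mu'_a\rangle,\qquad x_s=\mathbb E[\varphi_j(y)\mid s],\qquad g=c_0\sqrt\gamma/\omega .$$
Number the reports so that $z_1<\dots<z_C$. Consecutive gaps are at least $g$. By (4), $|z_a'-z_a|\le g/8$ for small $c_1$, so the $z'_a$ are increasing too.

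Say that $s$ *sends* $a$ if the agent reports $a$ with positive probability on signal $s$. If $c_1\le\eta$, the table $G$ is within $2\eta\gamma$ of $-\omega^2(z_a-\varphi_j(y))^2$. So if $s$ sends $a$, then for every $b$,
$$2(z_b-z_a)\Big(x_s-\frac{z_a+z_b}{2}\Big)=(z_a-x_s)^2-(z_b-x_s)^2\le\frac{4\eta\gamma}{\omega^2}=\frac{g^2}4 .$$
Taking $b=a+1$ gives $x_s\le(z_a+z_{a+1})/2+g/8<z'_{a+1}$. The case $b=a-1$ is symmetric. With $z_0'=-\infty$ and $z'_{C+1}=+\infty$, we obtain
$$s\text{ sends }a\quad\Longrightarrow\quad z'_{a-1}<x_s<z'_{a+1}.\tag{5}$$

Now $z_a'$ is a weighted average of $x_s$ over the signals that send $a$. So there are signals $s_a^-$ and $s_a^+$ sending $a$ with
$$z'_{a-1}<x_{s_a^-}\le z_a'\le x_{s_a^+}<z'_{a+1}.$$
Both sequences $(x_{s_a^-})_a$ and $(x_{s_a^+})_a$ are therefore strictly increasing. There are only $C$ signals, so both list all the signals in the same order. Thus $s_a^-=s_a^+=:s_a$ and $x_{s_a}=z'_a$. By (5), $s_a$ sends no report other than $a$. ∎

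## 4. The bonus

Suppose $P$ is almost, but not exactly, invariant under a permutation. Applying that permutation on only some tasks may escape the audits, so the bonus itself must make it unprofitable. Put $N=\binom{C^2}{2}+1$, so that $2\le N\le C^4/2$.

**Lemma 3.** *There are a polynomial $W$ of degree at most $NC^2(C-1)$ and a constant $c_2>0$ such that the following hold for $Q\in\Delta$ and $\gamma=\Gamma(Q)$.*

*(i) $W(\pi Q)=W(Q)$ for all $\pi$. Also, $W(Q)>0$ if $\gamma>0$, and $W(Q)=0$ if $\gamma=0$.*

*(ii) If $\gamma>0$ and the matrices $Q_t=\pi_tQ$, $t=1,\dots,T$, are within $c_2\gamma^N$ of $Q$, then $\hat W(Q_1,\dots,Q_T)\le W(Q)$. Equality holds only if $Q_1=\dots=Q_T$.*

Let $I$ be the set of unordered pairs of distinct cells of $\Omega^2$, so $|I|=N-1$. For $\alpha=\{e,e'\}\in I$, put $D_\alpha=(Q(e)-Q(e'))^2$. Let $K_0$ bound the operator norm of the Hessian of $\Gamma$ on $\Delta$. Set $B=NK_0+4N^2$ and $\tau_k=B^{k^2}$, and define
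$$W=\sum_{U\subseteq I}\tau_{|U|}\,\Gamma^{\,N-|U|}\prod_{\alpha\in U}D_\alpha .$$
Every term is nonnegative and divisible by $\Gamma$, and the term $U=\emptyset$ is $\Gamma^N$. Permutations of $\Omega$ permute the $D_\alpha$. This proves (i), and the degree bound is immediate. Part (ii) rests on a convexity property.

**Lemma 4.** *Let $H$ be a group of permutations fixing $Q_0\in\Delta$, where $\Gamma(Q_0)>0$. If the matrix $v$ sums to zero on each $H$-orbit of cells, then*
$$\nabla^2W(Q_0)[v,v]\ge\Gamma(Q_0)^{N-1}\|v\|^2.$$

*Proof.* Assume $\|v\|=1$. Primes denote derivatives at $Q_0$ in direction $v$. The gradient of $\Gamma$ at $Q_0$ is $H$-invariant, hence constant on orbits, so $\Gamma'=0$.

Put $\xi_\alpha=D_\alpha/\Gamma$ and $\xi^U=\prod_{\alpha\in U}\xi_\alpha$, and let
$$\Phi=\sum_U\tau_{|U|}\xi^U,\qquad \Psi=\sum_U\tau_{|U|+1}\xi^U .$$
Then $W=\Gamma^N\Phi$ and $\Psi\ge B\Phi\ge1$. Write subscripts for partial derivatives of $\Phi$ in the variables $\xi_\alpha$. Since $\Gamma'=0$ and $\Phi$ is affine in each variable,
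$$\frac{W''}{\Gamma^{N-1}}=\Big(N\Phi-\sum_\alpha\xi_\alpha\Phi_\alpha\Big)\Gamma''+\sum_\alpha\Phi_\alpha D_\alpha''+\sum_{\alpha\ne\tilde\alpha}\Phi_{\alpha\tilde\alpha}\frac{D'_\alpha D'_{\tilde\alpha}}{\Gamma}.$$

*First term.* The bracket lies in $[0,N\Phi]$, so this term is at least $-NK_0\Psi/B$.

*Second term.* Each summand is nonnegative, because $D''_\alpha=2(v(e)-v(e'))^2$. If $\alpha$ lies inside an orbit $O$, then $\xi_\alpha=0$ and hence $\Phi_\alpha=\Psi$. Since $v$ sums to zero on $O$,
$$\sum_{\{e,e'\}\subseteq O}(v(e)-v(e'))^2=|O|\sum_{e\in O}v(e)^2.$$
Summing over orbits shows that the second term is at least $2\Psi$.

*Third term.* We have $|D_\alpha'|\le2\sqrt{2D_\alpha}$, so $|D_\alpha'D'_{\tilde\alpha}|/\Gamma\le8\sqrt{\xi_\alpha\xi_{\tilde\alpha}}$. Also $\tau_{k+2}=\sqrt{\tau_{k+1}\tau_{k+3}}/B$. The AM–GM inequality gives
$$\Phi_{\alpha\tilde\alpha}\sqrt{\xi_\alpha\xi_{\tilde\alpha}}\le\frac1{2B}\sum_{U\subseteq I\setminus\{\alpha,\tilde\alpha\}}\Big(\tau_{|U|+1}\xi^U+\tau_{|U|+3}\xi^{U\cup\{\alpha,\tilde\alpha\}}\Big)\le\frac{\Psi}{2B}.$$
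So the third term is at least $-4N^2\Psi/B$.

By the choice of $B$, the total is at least $\Psi\ge1$. ∎

*Proof of Lemma 3(ii).* Let $\delta=c_2\gamma^N$. Let $H$ be the group generated by the $\pi_t$, and let $Q_0$ be the average of $hQ$ over $h\in H$. Each $h$ is a product of at most $C!$ generators, so $Q_0$ is within $C!\,\delta$ of $Q$. For small $c_2$ this gives $\Gamma(Q_0)\ge\gamma/2$.

Let $\bar Q$ be the mean of the $Q_t$. Put $v_t=Q_t-\bar Q$, $V=\sum_t\|v_t\|^2$ and $\mathcal H=\nabla^2W(\bar Q)$. Each $v_t$ is $O(\delta)$ and sums to zero on every $H$-orbit, and $\sum_tv_t=0$.

In the Taylor expansions at $\bar Q$, the linear terms therefore cancel:
$$W(Q)=\frac1T\sum_tW(Q_t)=W(\bar Q)+\frac1{2T}\sum_t\mathcal H[v_t,v_t]+O(\delta V),$$
$$\hat W(Q_1,\dots,Q_T)=W(\bar Q)+\frac1{T(T-1)}\sum_{t<u}\mathcal H[v_t,v_u]+O(\delta V).$$
The second expansion holds because $\hat W$ is symmetric, affine in each argument, and equal to $W$ on the diagonal.

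We have $\sum_{t<u}\mathcal H[v_t,v_u]=-\frac12\sum_t\mathcal H[v_t,v_t]$ and $\mathcal H=\nabla^2W(Q_0)+O(\delta)$. Subtracting the expansions and applying Lemma 4 gives
$$W(Q)-\hat W(Q_1,\dots,Q_T)\ge\left(\frac{(\gamma/2)^{N-1}}{2(T-1)}-O(c_2\gamma^N)\right)V .$$
For small $c_2$ the bracket is positive for all $\gamma\in(0,1]$. ∎

## 5. The mechanism and the proof of Theorem 1

### Construction

**Anchors and probes.** On each task $t$, name two *anchors* $A_t,A_t'$ and $J$ *probes* $p_{t,1},\dots,p_{t,J}$. The designated agent in Theorem 1(c) is $A_t$.

The *tested pairs* are $(p_{t,j},A_t)$ and $(p_{t,j},A'_t)$, for all $t$ and $j$. For a tested pair $(i,k)$, let $Z_{ik}$ be the matrix with $1$ in cell $(r_i,r_k)$ and $0$ elsewhere. Write $Z_t$ for the matrix of $(p_{t,1},A_t)$ and $Z_t'$ for that of $(p_{t,2},A_t')$.

**Estimated scores.** Let $f_Q(a,y)$ be one of the tables $\beta_Q$, $\lambda_Q^j$ or $\Gamma(Q)^N\beta_Q$. Its degree in $Q$ is at most $NC^2(C-1)+2C\le T-1$. For an agent on task $t$ who reports $a$, define
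$$[f](a)=\hat f\big(a,y;(Z_u)_{u\ne t}\big),$$
where the polarization is in $Q$. Here $y$ is the report of $A_t$, except that $A_t$ herself is scored against the report of $A_t'$.

Each anchor has score $[\beta](a)$. Probe $p_{t,j}$ has score $[\lambda^j](a)$.

Choose $K\ge1$ so that, for each of these tables, $\hat f(\cdot,\cdot;(Q_u)_{u\neq t})$ is within $K\delta$ of $f_Q$ whenever all $Q_u\in\Delta$ are within $\delta$ of $Q\in\Delta$. Put
$$\kappa=\frac{\min(c_1,c_2)}{4K},\qquad L=1+\max_{\Delta^T}|\hat W|.$$

**Audits.** For each tested pair $(i,k)$ on task $t$ and each cell $e$, create two *audits* of the variable
$$X=Z_{ik}(e)-Z_1(e).$$
Every audit uses four new agents, called *watchers*. Two of them, $w^+$ and $w^-$, are on task $t+1$, or on task $2$ if $t=T$. Their task is thus neither $t$ nor $1$. The other two, $\tilde w^+$ and $\tilde w^-$, are on task $t$. Define
$$Y=\mathbb 1\{r_{w^+}=1\}-\mathbb 1\{r_{w^-}=1\},\qquad \tilde Y=\mathbb 1\{r_{\tilde w^+}=1\}-\mathbb 1\{r_{\tilde w^-}=1\}.$$
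The watchers' scores for report $a$ are
$$w^\pm:\ \ \pm X\,\mathbb 1\{a=1\}+\kappa[\Gamma^N\beta](a),\qquad\quad \tilde w^\pm:\ \ \pm Y\,\mathbb 1\{a=1\}+\kappa[\Gamma^N\beta](a).$$

**Twins.** Call the anchors, probes and watchers *primary*. Each task generates $4C^5$ audits, so it hosts at most $24C^5+C^3+2\le25C^5$ primary agents. Make every remaining agent a *twin* of a primary agent on her task, giving each primary agent at least one twin. A twin has the same score function as her primary, including the same peer report $y$.

Write $S_i(a)$ for agent $i$'s score. If $i$ is primary, let $i^*$ be one of her twins. If $i$ is a twin, let $i^*$ be her primary.

**Payments.** Agent $i$ receives
$$M_i=S_i(r_i)-S_i(r_{i^*})+\hat W(Z_1,\dots,Z_T)-L\sum_{\substack{\text{audits in which}\\ i\text{ is not a watcher}}}Y\tilde Y.\tag{6}$$
For the agents $p_{t,1}$ and $A_t$, the bonus $\hat W$ is evaluated at $(Z_1',\dots,Z'_T)$ instead.

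### Analysis

Fix a relevant environment and a strategy profile. Let $Q=\mathbb EZ_1$ and $\gamma=\Gamma(Q)$. Let $\delta\le1$ be the largest value of $|\mathbb EX|$ over all audits. Then every tested pair has a report law within $\delta$ of $Q$.

**Step 1: incentives.** In (6), only the term $S_i(r_i)$ depends on $r_i$. So a profile is an equilibrium exactly when each agent maximizes her expected score.

By (E1) and (1), an agent scored by $[f]$ faces a table within $K\delta$ of $f_Q$. A watcher's variable $X$ or $Y$ is independent of her own task, so it can be replaced by its mean. The remaining part of her expected score differs between any two reports by at most
$$\varepsilon=2\kappa(\gamma^N+K\delta).\tag{7}$$

**Step 2: relabelings.** In a relabeling, including truth-telling, all tested pairs have law $Q=\pi_1P$. So $\delta=0$ and $\gamma=\Gamma(P)>0$. Every $X$, $Y$ and $\tilde Y$ has mean zero. Each agent therefore faces some $\lambda_Q^j$ or a positive multiple of $\beta_Q$. By Lemma 2(ii), the profile is a strict equilibrium.

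The first two terms of (6) have equal means. The variables $Y$ and $\tilde Y$ come from different tasks and are independent, so the fine has mean zero. The bonus has mean $W(Q)=W(P)$. This proves (a).

From now on, let the profile be an arbitrary equilibrium.

**Step 3: the scores cancel, and each fine is nonnegative in expectation.** By (E1) and (E2), agents $i$ and $i^*$ solve the same optimization problem. Both attain its optimum, so $\mathbb ES_i(r_i)=\mathbb ES_i(r_{i^*})$.

In any audit, the watchers $\tilde w^\pm$ choose strategies $\sigma^\pm$ maximizing $F(\sigma)\pm(\mathbb EY)\,p(\sigma)$. Here $p(\sigma)$ is the probability of reporting $1$, and the function $F$ is the same for both. Neither gains by switching to the other's strategy. Adding these two inequalities gives
$$\mathbb E[Y\tilde Y]=(\mathbb EY)\big(p(\sigma^+)-p(\sigma^-)\big)\ge0 .$$
Hence every agent's expected payment is at most her expected bonus.

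**Step 4: if $\delta>\varepsilon$, every expected payment is negative.** Take an audit with $|\mathbb EX|=\delta$. By (7), one of $w^\pm$ always reports $1$ and the other never does. So $|\mathbb EY|=1\ge\delta>\varepsilon$. The same argument applied to $\tilde w^\pm$ gives $\mathbb E\tilde Y=\mathbb EY$, and so $\mathbb E[Y\tilde Y]=1$.

This holds for both audits of $X$, and no agent is a watcher in both. By Step 3, every expected payment is at most $\max|\hat W|-L=-1$.

We may therefore assume $\delta\le\varepsilon$. Since $2\kappa K\le1/2$, (7) gives $\delta\le4\kappa\gamma^N$. Hence
$$\delta\le K\delta\le\min(c_1,c_2)\,\gamma^N.\tag{8}$$

**Step 5: if $\gamma=0$, no expected payment is positive.** By (8), $\delta=0$. Every expected bonus is then $W(Q)=0$.

**Step 6: if $\gamma>0$, the anchors and probes use permutations.** By (8), all tested laws are close to $Q$ in the sense of Lemma 2. Likewise, the anchors' and probes' tables are close to $\beta_Q$ and $\lambda_Q^j$ respectively.

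Fix a task $t$ and let $j$ be the index from Lemma 2(i). Then probe $p_{t,j}$ uses a permutation, which we call $\pi_t$.

Let $i\ne A_t$ be an anchor or probe on task $t$, with signal $s_i$. By (E2), the pair $(\pi_t(s_i),r_{A_t})$ has the report law of the tested pair $(p_{t,j},A_t)$. Similarly, $(\pi_t(s_{A_t}),r_{A_t'})$ has the report law of $(p_{t,j},A_t')$. By Lemma 2(ii), every anchor and probe on task $t$ uses $\pi_t$. Together with Steps 4 and 5, this proves (c).

**Step 7: comparison with truth-telling.** In the situation of Step 6, every tested pair on task $t$ has law $\pi_tP$, and $Q=\pi_1P$. Step 3, (8) and Lemma 3 give, for every agent $i$,
$$\mathbb EM_i\le\hat W(\pi_1P,\dots,\pi_TP)\le W(Q)=W(P).$$

Suppose $\mathbb EM_i=W(P)$ for some $i$. By Lemma 3(ii), all the $\pi_tP$ coincide, so $\delta=0$. Every $X$ then has mean zero, so each watcher $w^\pm$ faces the table $\kappa\gamma^N\beta_Q$. By Lemma 2(ii), she uses the permutation of her own task.

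It follows that every $Y$ has mean zero, and the same argument applies to each $\tilde w^\pm$. Each twin has the same unique best response as her primary. The profile is therefore a relabeling. This proves (b). ∎

## 6. Tightness and joint-task strategies

**Proposition 5.**

*(i) In a latent-state model where every signal has positive probability, no mechanism makes truth-telling a strict equilibrium unless the environment is relevant. This holds even if the mechanism may depend on the prior.*

*(ii) Suppose that, in every relevant environment, truth-telling is an equilibrium that pays each agent at least as much as any other equilibrium. Then every relabeling is an equilibrium with the same expected payments.*

*(iii) In any mechanism, some profile of constant reports pays at least as much in total as truth-telling. So "equilibrium" cannot be replaced by "strategy profile" in Theorem 1(b).*

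*Proof.* (i) Suppose rows $a\ne b$ of $P$ are proportional. Put $u=\mathbf 1_a/\Pr(a)-\mathbf 1_b/\Pr(b)$, and let $\theta$ be the state. Then
$$0=u^\top Pu=\mathbb E\left[\left(\frac{\Pr(a\mid\theta)}{\Pr(a)}-\frac{\Pr(b\mid\theta)}{\Pr(b)}\right)^2\right].$$
So $a$ and $b$ induce the same posterior on $\theta$, and hence on all other agents' signals. They have the same best responses.

(ii) The relabeled signals form another relevant environment, in which the relabeling is truth-telling. It is therefore an equilibrium. Applying the hypothesis in both environments gives payment inequalities in both directions.

(iii) Take a report vector that maximizes $\sum_iM_i$. ∎

Theorem 1 and Proposition 5(i) give the characterization for latent-state models. Whenever a designer who knows the prior can make truth-telling strict, a designer who knows only $C$ can make it the best of all equilibria.

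Now let each agent see $k$ tasks before reporting. A *joint-task strategy* [5] is an arbitrary randomized map $\Omega^k\to\Omega^k$.

**Corollary 6.** *For all $C$ and $k$, there are an assignment of $k$ tasks to each of $\mathrm{poly}(C,k)$ agents and a minimal detail-free mechanism with the following properties in every relevant environment. Truth-telling is a strict equilibrium among joint-task strategies and pays $kW(P)$. No equilibrium pays any agent more. If an equilibrium pays every agent that much, then on each task all agents apply one common permutation.*

*Proof.* Let $T=C^7$, $m=50C^5$ and $n=Tm$. Let $p$ be the least prime with $p\geq\max(n,k)$. The agents are the points of $\{1,\dots,n\}\times\mathbb F_p$. For each $a\in\{1,\dots,k\}$ and $b\in\mathbb F_p$, run a copy of the mechanism of Theorem 1 on the line $\{(x,ax+b):1\le x\le n\}$, using fresh tasks. Add up the payments. Each agent lies on $k$ lines, and two agents share at most one.

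Fix a line. Its agents' other signals come from pairwise disjoint sets of other tasks. By (E1), those signals act as independent private randomness. So any joint-task profile induces an ordinary strategy profile on the line, with the same expected payments.

An agent can change her report on this line without changing her other reports. Thus an equilibrium induces an equilibrium on every line, and Theorem 1 applies line by line. Against truthful peers, her expected payment on a line depends only on her signal and report there, which gives strictness. ∎

## 7. Comparisons with exactly three equilibria

In the setting of [2], the compared pairs overlap, so (E1) fails. Here the structure of comparisons allows a much simpler mechanism.

Take a closed walk $a_1,\dots,a_n,a_{n+1}=a_1$ on the items, with $a_i\ne a_{i+1}$ and **odd** length $n\ge3$. Indices are taken modulo $n$. Agent $i$ observes $s_i=1$ if she prefers $a_i$ to $a_{i+1}$, and $s_i=-1$ otherwise. Pay her
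$$M_i=\mathbb 1\{r_i\ne r_{i+1}\}.\tag{9}$$
In words, she is paid when she and the next agent agree on whether their shared item won. The underlying game is a cyclic form of Jordan's matching pennies [13].

**Theorem 7.** *Suppose $\mathbb Es_i=0$ and $\rho_i:=-\mathbb E[s_is_{i+1}]>0$ for all $i$. Then (9) has exactly three equilibria: everyone is truthful, everyone reverses her signal, or everyone reports a fair coin flip. The first two are strict and pay agent $i$ an expected $(1+\rho_i)/2$. The third pays $1/2$.*

*Proof.* Write $\mathbb E[r_i\mid s_i]=b_i+c_is_i$. Strategies correspond bijectively to points with $|b_i|+|c_i|\le1$, and
$$\mathbb EM_i=\tfrac12\big(1-b_ib_{i+1}+\rho_ic_ic_{i+1}\big).$$
This shows that the three profiles are equilibria with the stated properties.

Now take any equilibrium. If $(b_{i+1},c_{i+1})\ne(0,0)$, then agent $i$ maximizes a nonconstant affine function, so $|b_i|+|c_i|=1$. Going around the cycle, either everyone plays $(0,0)$, which is the fair coin, or $|b_i|+|c_i|=1$ for all $i$.

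Consider the second case. We have $b_ib_{i+1}\le0$, since otherwise agent $i$ gains by negating $b_i$. Signs cannot alternate around an odd cycle, so some $b_k=0$, and then $c_k=\pm1$. The unique best response of agent $k-1$ is $(0,c_k)$. By induction, everyone plays $(0,c_k)$. ∎

The hypothesis holds in two broad families. In both, signals are independent given a state $\theta$.

**Exchangeable Bayesian SST models.** Let $d(a,b)=-d(b,a)\neq0$ be the mean of a comparison given $\theta$. Assume the strong stochastic transitivity (SST) of [2]: if $d(a,b),d(b,c)>0$, then $d(a,c)$ exceeds both. Assume also that the law of $d$ is invariant under permutations of the items. This covers the Bradley–Terry–Luce, Thurstone and Mallows examples of [2].

Exchangeability gives $\mathbb Es_i=0$. For three distinct items, the sum
$$d(a,b)d(b,c)+d(b,c)d(c,a)+d(c,a)d(a,b)$$
does not depend on their order. Order them so that $x=d(a,b)>0$ and $y=d(b,c)>0$. The sum equals $xy-(x+y)\,d(a,c)$, which is negative. For fixed $a,b,c$ the three terms have equal expectations, so each expectation is negative. This gives $\rho_i>0$ when $a_{i+2}\ne a_i$. If $a_{i+2}=a_i$, then $\rho_i=\mathbb E[d(a_i,a_{i+1})^2]>0$.

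**Heterogeneous raters.** Let the item qualities $\theta_a$ be i.i.d. and not constant. Let agent $i$ prefer $a$ to $b$ with probability $F_i(\theta_a-\theta_b)$. Her own function $F_i$ is unknown, strictly increasing, and satisfies $F_i(-x)=1-F_i(x)$.

The function $h_i(x)=\mathbb E[2F_i(x-\theta_b)-1]$ is strictly increasing, and $\mathbb Eh_i(\theta_a)=0$. If $a_{i+2}\neq a_i$, then $\rho_i=\operatorname{Cov}(h_i(\theta_a),h_{i+1}(\theta_a))>0$. If $a_{i+2}=a_i$, then $\rho_i>0$ because $2F_i-1$ and $2F_{i+1}-1$ always have the same sign.

**Overhead.** Suppose the desired comparisons form a connected graph containing an odd cycle. Double every edge outside that cycle and take an Euler tour. This closed walk has odd length and asks each comparison once or twice.

**Three equilibria is optimal.** Both families are closed under reversing all signals. So in any mechanism for which truth-telling is an equilibrium throughout a family, reversal is an equilibrium too. Nash's theorem, applied to the game without signals, supplies a third equilibrium that ignores them.

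**Comparison with the bonus-penalty mechanism.** The mechanism of [2] pays $r(a,b)\big(r(c,b)-r(c,a)\big)$ to the agent with pair $(a,b)$. Assign all six ordered pairs of three items, and let everyone report according to one fixed order. The bracket is then zero or has the sign of $r(a,b)$, so this is an equilibrium. Its average payment is $2/3$.

Truth-telling pays $\frac23(1-4p)$ on average, where $p$ is the probability that three comparisons, one per pair, form a cycle. This $p$ is positive in the models named above. Thus an equilibrium carrying no information earns more on average than truth-telling. Under (9) that cannot happen.

## 8. Limitations

Theorem 1 settles a question of possibility. Its mechanism has polynomial size, but it uses many agents per task, and its incentives are very small relative to the range of its payments. Payments can be made nonnegative by adding a constant, which shifts the zero level in part (c). Effort costs are not modeled.

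Condition (E2) requires a priori similar agents, whereas the determinant mechanism allows arbitrary differences between agents within its restricted strategy class. Theorem 7 allows heterogeneous agents, but its hypothesis need not hold in non-exchangeable Bayesian SST models.

Finally, an agent's private information is taken to be her signals. If the agents on a task also privately see a second feature satisfying (E1), (E2) and relevance, reporting that feature is indistinguishable from truth-telling in another environment. No detail-free mechanism can exclude this; see [6].

It remains open how few agents per task suffice for Theorem 1, and how large its incentives can be made under bounded payments.
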